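\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ep}{\epsilon}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Higgs Inflation in Healthy Horava-Lifshitz Gravity:\\ Closed-Form Spectrum and the Observed Tilt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a minimally coupled Higgs inflaton in the healthy extension of Horava-Lifshitz gravity, where it mixes with the extra gravitational scalar, the khronon. For power-law inflation, with the kinetic coupling $\lambda$ tending to its Einstein value, we solve the two-field system in closed form. The solution holds at any mixing strength and for any khronon mass above a threshold of order the Hubble rate. We find that the hierarchy of couplings assumed in earlier work cannot support Higgs inflation, because the lapse fluctuation becomes nonlinear. We then identify a region, governed by the four-derivative operators, where linear theory holds. There a self-coupling $10^{-3}\lesssim\lambda_H\lesssim0.1$ gives the observed amplitude, a conserved curvature perturbation, $n_s\simeq1-3/(2\cN)=0.973$--$0.975$ and $r<0.034$.
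\end{abstract}

\maketitle

{\it Introduction.} An early period of inflation \cite{inflation} accounts for the large-scale regularity of the universe and for the origin of its structure. The primordial spectrum is now measured well enough to exclude most simple models. Its amplitude at $k=0.05\,{\rm Mpc}^{-1}$ is $A_s=2.1\times10^{-9}$ \cite{Planck}. The combined Planck, ACT, SPT and BICEP/Keck data give $r<0.034$ for the tensor-to-scalar ratio, and \cite{Balkenhol}
\be\label{data}
n_s=\begin{cases}0.9682\pm0.0032&\text{(CMB)}~,\\ 0.9728\pm0.0029&\text{(CMB+DESI)}~.\end{cases}
\ee

The Higgs boson is the only known elementary scalar, which makes it the first candidate for the inflaton. In General Relativity (GR), however, the potential $\lambda_H\phi^4/4$ predicts
\be
\cP_\zeta=\frac{2\lambda_H\cN^3}{3\pi^2}~,\quad n_s=1-\frac{3}{\cN}~,\quad r=\frac{16}{\cN}~,
\ee
where $\cN\simeq60$ is the number of efoldings. The amplitude would require $\lambda_H\sim10^{-13}$, and both $n_s$ and $r$ are excluded. The usual remedies are a large coupling $\xi R\phi^2$ \cite{BS} or new derivative interactions \cite{derivative}. Their validity as effective theories has been much debated \cite{unitarity}.

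Horava-Lifshitz (HL) gravity \cite{Horava} offers another route. A field with dispersion $\omega\propto p^z$ freezes with a variance proportional to $H^{3/z-1}$ \cite{Mukohyama}, so a large Hubble rate $H$ need not produce large fluctuations. Qiu and Maity \cite{QM} used this at $z=3$ to argue that a minimally coupled Higgs field can give the correct amplitude. Their spectrum has no scale dependence, however, and (\ref{data}) excludes $n_s=1$ by more than $9\sigma$. They also worked in the original version of the theory, whose extra mode is pathological \cite{pathology}. They left open the tensor spectrum and the healthy extension \cite{BPS}, in which the extra mode, called the khronon, propagates.

Perturbations in the healthy extension have been studied by several groups \cite{healthy}. The closest work to ours is that of Arai, Sibiryakov and Urakawa \cite{ASU}. For a particular hierarchy of couplings they showed that the khronon becomes much heavier than $H$, passes through a phase of ``anti-friction'', and decouples. The spectrum is then that of a single Lifshitz scalar.

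In this Letter we go beyond that decoupled regime. Our main result, Eq.~(\ref{F}), is the spectrum of the coupled system in closed form. We next compute the lapse fluctuation during anti-friction, and find that it rules out the hierarchy of \cite{ASU} for a Higgs inflaton. Finally we give couplings for which minimally coupled Higgs inflation stays linear and fits $A_s$, $n_s$ and $r$ together. Closed-form spectra at strong mixing were recently found for a different system, two fields with linear dispersion on a turning trajectory \cite{exact}.

{\it Higgs Inflation in Healthy HL Gravity.} Let $N$, $N^i$ and $h_{ij}$ be the lapse, shift and spatial metric, and let $a_i=\partial_i\ln N$. The action is
\bea\label{action}
{\cal S}&=&\int dt\,d^3x\,N\sqrt h\,\Big[\frac{M_P^2}{2}{\cal L}_G+{\cal L}_M\Big]~,\\
{\cal L}_G&=&K_{ij}K^{ij}-\lambda K^2+R+\alpha\,a_ia^i\nonumber\\
&&-M^{-2}\big[f_1R^2+f_2R_{ij}R^{ij}\nonumber\\
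&&\qquad\quad+f_3R\nabla_ia^i-f_4(\nabla_ia^i)^2\big]+\dots~,\nonumber\\
{\cal L}_M&=&\frac{(\dot\phi-N^i\partial_i\phi)^2}{2N^2}-\frac{(\nabla\phi)^2}{2}-\frac{(\nabla^2\phi)^2}{2M^2}\nonumber\\
&&-V(\phi)+\dots~.\nonumber
\eea
Here $M_P$ is the reduced Planck mass, $\phi$ is the radial Higgs mode, and $V=\lambda_H\phi^4/4$. The dots stand for the six-derivative terms required by power counting, which are suppressed by a scale $M_6$. All coefficients are constant, and there is no coupling of $\phi$ to curvature.

Low-energy gravitational waves travel at the speed of light in (\ref{action}). The other low-energy conditions are collected in \cite{GSS}. Stability requires $\alpha>0$ and $\lambda>1$. Solar System tests require $\alpha\lesssim2.5\times10^{-5}$, which tightens to $\alpha\lesssim2\times10^{-7}$ if $\lambda-1\gg\alpha$. Nucleosynthesis requires $\lambda-1\lesssim0.1$. We define
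\be
\ell=\frac{\lambda-1}{4}~,\qquad M_c^2=\frac{3\lambda-1}{2}M_P^2=(1+6\ell)M_P^2~.
\ee
Observations therefore force $\ell\ll1$.

The flat background obeys
\be
3M_c^2H^2=\tfrac12\dot\phi^2+V~,\qquad \dot\phi^2=2\ep M_c^2H^2~,
\ee
with $\ep=-\dot H/H^2$. A prime will denote $d/d\ln a$, and $\ep_2=\ep'/\ep$. At leading order in slow roll,
\be\label{slowroll}
\ep=\frac{8M_c^2}{\phi^2}=\frac1\cN~,\quad \ep_2=\ep~,\quad \ep H=4\sqrt{\frac{\lambda_H}{3}}\,M_c~.
\ee

{\it Perturbations and Closed-Form Power Spectrum.} We write $N=1+n$, $h_{ij}=a^2e^{2\psi}\delta_{ij}$ and $\delta\phi=\dot\phi\,\theta$. The curvature and lapse perturbations on slices of uniform $\phi$ are
\be
\zeta=\psi-H\theta~,\qquad v=n-\dot\theta~.
\ee
After the shift is eliminated (Appendix A), a mode of physical momentum $p=k/a$ has the Lagrangian
\bea\label{L2}
\frac{L_2}{a^3}&=&\frac{M_c^2}{2\ell}(\dot\zeta-Hv)^2+\frac{\dot\phi^2}{2}(v^2-\omega^2\theta^2)\nonumber\\
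&&+\tfrac12An^2+Bn\psi-\tfrac12C\psi^2~.
\eea
Up to $p^6$ terms, the coefficients are
\bea\label{ABC}
\omega^2&=&p^2+p^4/M^2~,\nonumber\\
A&=&M_P^2\,(\alpha p^2+f_4p^4/M^2)~,\nonumber\\
B&=&M_P^2\,(2p^2+2f_3p^4/M^2)~,\nonumber\\
C&=&M_P^2\,[-2p^2+(16f_1+6f_2)p^4/M^2]~.
\eea

Suppose that the terms in $p^{2z}$, with $z=2$ or $3$, dominate while the mode freezes. Then
\be
(A,B,C)=M_c^2\omega^2\,(\fa,\fb,\fc)
\ee
with constant $\fa,\fb,\fc$. We take $\fa>0$ and $\fd\equiv\fc+\fb^2/\fa>0$. In flat space the khronon frequency is then $q\omega$, where $q^2=\ell\fd$. We also define
\be
x=\frac{\omega}{H}~,\quad y=\zeta-\psi~,\quad J=\fa n+\fb\psi~,\quad g=2z-3~.
\ee
With $Y\equiv\zeta'-v=\psi'-\ep y-n$, the Lagrangian becomes
\bea
\frac{L_2}{a^3M_c^2H^2}&=&\frac{Y^2}{2\ell}+\ep(\zeta'-Y)^2\nonumber\\
&&+x^2\Big(\frac{\fa}{2}n^2+\fb n\psi-\frac{\fc}{2}\psi^2-\ep y^2\Big)~.\quad
\eea
Varying $n$ gives $Y=\ell(2\ep v+x^2J)$. Together with the variations of $\zeta$ and $\psi$, this yields
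\bea
\zeta'&=&v+\ell(2\ep v+x^2J)~,\label{e1}\\
\psi'&=&n+\ep y+\ell(2\ep v+x^2J)~,\label{e2}\\
v'&=&-(3-\ep+\ep_2)v-x^2(y+J/2)~,\label{e3}\\
J'&=&gJ+2\ep y+\fb n-\fc\psi~.\label{e4}
\eea
The canonical momenta are
\be\label{momenta}
\pi_\zeta=2\ep M_c^2a^3Hv~,\qquad \pi_\psi=M_c^2a^3Hx^2J~.
\ee
As a check, GR corresponds to $\ell=\fa=0$, $\fb=-\fc=2$ and $z=1$. In that case (\ref{e4}) repeats (\ref{e2}), while (\ref{e1}) and (\ref{e3}) give the standard equation for $\zeta$.

We now take $\ep$ to be a constant between 0 and 1, and let $\ell\to0$ at fixed $\fa,\fb,\fc$. The system can be solved for $x\gg1$ and for $x\ll\ell^{-1/2}$. These ranges overlap, so the matching becomes exact in the limit. We use the notation
\bea
&&\sigma=z-\ep~,\quad \gamma=g-\ep~,\quad u=\frac{x^2}{4\sigma^2}~,\nonumber\\
&&\nu=\frac{3-\ep}{2\sigma}~,\quad \eta=\frac{1+\nu}{2}~.
\eea
Note that $u\propto a^{-2\sigma}$ and that $a^3Hu^\nu$ is constant. Three masses will appear, all in units of $H$:
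\bea\label{masses}
m_0^2&=&(\fc-g\fb)/\fa~,\nonumber\\
m_+^2&=&m_0^2+\ep\,(\fb/\fa-\fd/2)~,\nonumber\\
m_-^2&=&m_0^2+\ep\,[(2-\fb)/\fa-g]~.
\eea
They are the khronon masses in de Sitter space, before the Higgs mode freezes, and after it freezes. We set
\be
\mu_\pm^2=m_\pm^2-\gamma^2/4~,\qquad \kappa_\pm=\mu_\pm/(2\sigma)~.
\ee
Our only further assumption is $\mu_+^2>0$. It implies $\mu_->\mu_+$ (Appendix B).

For $x\gg1$ there is a fast mode and a slow mode. The fast mode is the Higgs fluctuation, with $\zeta\propto e^{ix/\sigma}$ and with $\psi$ and $J$ of order $\zeta/x$. The slow mode is the khronon. For it, (\ref{e3}) enforces $y=-J/2$ up to relative corrections of order $x^{-2}$ and $q^2$. Equations (\ref{e2}) and (\ref{e4}) then close:
\bea
\psi'&=&-(\fb/\fa)\psi+(1/\fa-\ep/2+\ell x^2)J~,\nonumber\\
J'&=&(\gamma+\fb/\fa)J-\fd\psi~.
\eea
Eliminating $\psi$ gives
\be
J''-\gamma J'+(m_+^2+q^2x^2)J=0~.
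\ee
This is a Bessel equation, and the adiabatic vacuum selects
\be\label{hankel}
J\propto u^{\eta-1}H^{(1)}_{2i\kappa_+}(2q\sqrt u)~.
\ee

For $x\ll\ell^{-1/2}$ we drop $\ell$, so that $v=\zeta'$ and $n=\psi'-\ep y$. Equation (\ref{e4}) then has constant coefficients. With $\partial=d/d\ln a$, it reads $U(\partial)\psi=\ep W(\partial)y$, where
\be
U(s)=s(s-g)+m_0^2~,\quad W(s)=s-g+\frac{2-\fb}{\fa}~.
\ee
Its general solution is $y=U(\partial)f$, $\psi=\ep W(\partial)f$ for a single function $f$. The two combinations that enter (\ref{e3}) are then (Appendix B)
\be\label{Dpm}
\zeta=D_-(\partial)f~,\qquad y+J/2=D_+(\partial)f~,
\ee
with $D_\pm(s)=s(s-\gamma)+m_\pm^2$. The whole system has thus been reduced to one equation,
\be\label{master}
\partial(\partial+3-\ep)D_-(\partial)f+x^2D_+(\partial)f=0~.
\ee
Multiplying by $x^{-2}$, applying $D_-(\partial)$ and writing $\vartheta=-u\,d/du$, we obtain
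\bea\label{hyper}
&&\vartheta(\vartheta+\nu)\big[(\vartheta+\eta)^2+\kappa_-^2\big]\zeta\nonumber\\
&&\qquad+\,u\big[(\vartheta+\eta-1)^2+\kappa_+^2\big]\zeta=0~.
\eea
This is a generalized hypergeometric equation. As $u\to0$ its solutions behave as $1$, $u^\nu$ and $u^{\eta\pm i\kappa_-}$. Hence $\zeta$ tends to a constant, however strong the mixing.

In Appendix C we follow both vacuum modes through (\ref{hyper}) and add their contributions. The result is $\cP_\zeta=\cP_0F$, with
\be\label{P0}
\cP_0=\frac{\Gamma(\nu)^2(2\sigma)^{2\nu-1}}{8\pi^3}\,\frac{p^3}{\ep M_c^2H}\bigg|_{\omega=H}
\ee
and
\begin{widetext}
\be\label{F}
F=\left|\frac{\Gamma(\eta+i\kappa_-)}{\Gamma(\eta+i\kappa_+)}\right|^4
\left[1+\frac{(\cosh2\pi\kappa_--\cosh2\pi\kappa_+)(\cosh2\pi\kappa_+-\cos\Theta)}{\sinh^22\pi\kappa_+}\right]~.
\ee
\end{widetext}
The phase $\Theta$ is given in (\ref{Theta}). The factor $\cP_0$ is the single-field spectrum of \cite{ASU}, written for constant $\ep$, and $F$ contains all the effects of mixing. The two terms in the bracket come from the Higgs vacuum and the khronon vacuum respectively.

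Two limits will be useful. For small $\ep$ at fixed couplings, $\kappa_--\kappa_+={\cal O}(\ep)$ and the mixing is weak:
\bea\label{weak}
F&\simeq&1+(\kappa_--\kappa_+)\Big[2\pi\frac{\cosh2\pi\kappa_+-\cos\Theta}{\sinh2\pi\kappa_+}\nonumber\\
&&\qquad\qquad-4\,{\rm Im}\,\Psi(\eta+i\kappa_+)\Big]~,
\eea
where $\Psi$ is the digamma function. The single-field spectrum therefore holds up to ${\cal O}(\ep)$ even when the khronon is not heavy.

For a heavy khronon, $\kappa_+\gg1$, the bracket in (\ref{F}) tends to $e^{2\pi(\kappa_--\kappa_+)}$. By Stirling's formula the Gamma functions cancel this exponential, leaving
\be\label{heavy}
F\simeq(m_-^2/m_+^2)^\nu~.
\ee
This agrees with an independent argument: setting $D_\pm\to m_\pm^2$ in (\ref{master}) gives a single field of frequency $\omega m_+/m_-$. A heavy khronon need not decouple. For $\fb=0$ and $\fa\to0$, for example, $F=(1+2\ep/\fc)^\nu$ can be arbitrarily large.

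{\it Spectral Tilt and Tensor Modes.} For the Higgs potential $\ep$ varies slowly. As usual, we evaluate the constant-$\ep$ result at freeze-out, which gives the spectrum at leading order in slow roll. Since $\cP_0\propto H^{3/z-1}/\ep$, Eq.~(\ref{slowroll}) gives
\be\label{tilt}
n_s=1-\frac1\cN\Big(\frac3z-\frac{d\ln F}{d\ln\ep}\Big)~.
\ee
At weak mixing the last term contributes only ${\cal O}(\cN^{-2})$. For a heavy khronon, (\ref{masses}) and (\ref{heavy}) give
\be
\frac{d\ln F}{d\ln\ep}=\nu\,\frac{m_0^2\,(m_-^2-m_+^2)}{m_+^2m_-^2}~.
\ee
This is positive whenever the khronon is stable in de Sitter space, $m_0^2>0$.

In both cases the $z=3$ regime used in \cite{QM} gives $n_s\geq1-1/\cN$ at this order. For $\cN\geq55$ this is more than $3\sigma$ above either value in (\ref{data}).

We therefore let the modes freeze while the four-derivative terms dominate, so that $z=2$. This is the dispersion familiar from ghost inflation \cite{ghost}. At weak mixing, with $M_c\simeq M_P$,
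\be\label{z2}
\cP_\zeta=\frac{\Gamma(3/4)^2}{4\pi^3}\frac{H^{1/2}M^{3/2}}{\ep M_P^2}~,\qquad n_s=1-\frac{3}{2\cN}~.
\ee

The tensor perturbation $\gamma_{ij}$ has the Lagrangian $\frac18M_P^2a^3(\dot\gamma_{ij}^2-f_2\omega^2\gamma_{ij}^2)$. Each polarization is a free field of frequency $\sqrt{f_2}\,\omega$, so the tensor spectrum is $16\ep f_2^{-\nu}\cP_0$, as in \cite{ASU}. Thus
\be\label{tensor}
r=\frac{16}{\cN f_2^{3/4}F}~,\qquad n_t=-\frac{1}{2\cN}~.
\ee

{\it Fate of the Khronon.} These results are meaningful only if the khronon stays linear after $\zeta$ has frozen. For $x\ll1$, Eqs.~(\ref{e1}) and (\ref{e3}) show that its contributions to $\zeta$ and $v$ are suppressed by $x^2$. We may therefore set $\psi=H\theta$ and $n=\dot\theta$ in (\ref{L2}), now keeping every term of (\ref{ABC}). An integration by parts gives
\bea
L_2&=&\tfrac12a^3A\,(\dot\theta^2-m^2\theta^2)~,\nonumber\\
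Am^2&=&CH^2+a^{-3}\partial_t(a^3BH)+\omega^2\dot\phi^2~.
\eea
While the higher derivatives dominate, $a^3A$ decreases with time. This is the anti-friction of \cite{ASU}. For $m^2\gg H^2$ the WKB vacuum has $|\theta_k|^2=(2a^3Am)^{-1}$, so the spectrum of the lapse is
\be\label{Pn}
\cP_n=\frac{p^3m}{4\pi^2A}~.
\ee
Since $N=1+n$, linear theory requires $\cP_n\ll1$.

The hierarchy of \cite{ASU} is $\fa\sim\ell\sim\alpha$, $\fb\sim\fc\sim1$ and $M^2=\alpha M_P^2$. At $p\sim M$ it gives $A\sim2\alpha M_P^2M^2$ and $m\sim H/\sqrt\alpha$, so that
\be\label{fail}
\cP_n\sim\frac{H}{8\pi^2\alpha M_P}~.
\ee
For $\lambda_H\geq10^{-3}$, Eq.~(\ref{slowroll}) gives $H\gtrsim4M_P$. The Solar System bound on $\alpha$ then implies $\cP_n\gtrsim10^3$. Higgs inflation with that hierarchy lies far outside linear theory.

The remedy is to take $f_4$ of order one rather than of order $\alpha$. By (\ref{ABC}), $m^2/H^2$ is a weighted mean of its value at small $p$, which is $12\ell\ep/\alpha$, and its value at large $p$, which is $m_-^2+\ep$. Let $m_{\rm max}$ be the larger of the two corresponding masses. Since $\alpha+f_4p^2/M^2\geq2\sqrt{\alpha f_4}\,p/M$, we obtain
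\be\label{Pnbound}
\cP_n\leq\frac{m_{\rm max}M}{8\pi^2M_P^2\sqrt{\alpha f_4}}~.
\ee
The growth stops at $p\sim M\sqrt{\alpha/f_4}$. After that $\theta\propto(am)^{-1/2}$, and the isocurvature mode decays.

The curvature perturbation survives this stage. Equations (\ref{e1}) and (\ref{e3}) hold for general $A,B,C$ if $x^2J$ is read as $(An+B\psi)/(M_cH)^2$. For $p<M$ their sources are at most of order $p^2/H^2$ times $n$, $\psi$ or $y$. This factor is below $10^{-13}$ for the parameters found next, and it falls exponentially.

{\it End of Inflation and Comparison with the Data.} We first fix the momentum $p_f=\sqrt{MH}$ at which the pivot mode freezes. Setting $\cP_\zeta=A_s$ in (\ref{z2}) and using (\ref{slowroll}),
\be\label{pf}
p_f=3.4\times10^{-3}\Big(\frac{\lambda_H}{0.01}\Big)^{1/6}M_P~.
\ee

Inflation ends at $\phi^2\simeq8M_P^2$, with energy density $\rho_e\simeq\frac32V=24\lambda_HM_P^4$. The oscillating condensate has equation of state $w=1/3$, and quanta with $\omega\propto p^z$ have $w=z/3$. We therefore allow any mean value $1/3\leq w\leq1$ until the temperature falls to $M$, which will turn out to be about $10^{12}$~GeV. By then standard model reactions are much faster than the expansion, and the usual radiation era is under way.

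Define $T_e$ by $\rho_e=\pi^2g_*T_e^4/30$, with $g_*=106.75$. Entropy conservation below $T=M$ gives
\be
\cN=\ln\Big[\frac{a_0T_0}{k}\Big(\frac{g_0}{g_*}\Big)^{\frac13}\frac{p_f}{T_e}\Big]+\frac{3w-1}{3(1+w)}\ln\frac{T_e}{M}~,
\ee
where $T_0=2.725$~K and $g_0=3.91$. The first term equals $56.3-\frac1{12}\ln(\lambda_H/0.01)$. For $10^{-3}\leq\lambda_H\leq0.13$ the second lies between 0 and 4.6. Hence
\be\label{prediction}
56\lesssim\cN\lesssim61~,\qquad 0.973\lesssim n_s\lesssim0.975~,
\ee
up to corrections to $n_s$ of order $\cN^{-2}\simeq3\times10^{-4}$. This range is within $1\sigma$ of the CMB+DESI value and $1.6$--$2.3\sigma$ above the CMB value. For comparison, the $\xi R\phi^2$ model lies $2.9\sigma$ and $1.3\sigma$ from these two data sets \cite{Balkenhol}. By (\ref{tensor}), the bound on $r$ requires $f_2\gtrsim17$.

To show that all the conditions can hold together, take $\cN=56$ and
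\bea
&&\lambda_H=0.01~,\quad \alpha=10^{-7}~,\quad \ell=10^{-3}~,\nonumber\\
&&(f_1,f_2,f_3,f_4)=(-8,24,0,1)~,\nonumber\\
&&M=9\times10^{-7}M_P~,\quad M_6=10^{-3}M_P~.
\eea
Then $H\simeq13M_P$, $(\fa,\fb,\fc)\simeq(1,0,16)$, $q^2\simeq0.016$ and $m_0\simeq4$. At freeze-out the $p^2$ terms have relative size $M/H\sim10^{-7}$, and the $p^6$ terms have relative size $p_f^2M^2/M_6^4\sim10^{-5}$. The $z=2$ scaling is therefore accurate.

In (\ref{weak}) we have $\kappa_+\simeq1.0$, $\kappa_--\kappa_+\simeq0.28\,\ep$ and ${\rm Im}\,\Psi\simeq1.18$. This gives $F\simeq1+0.4\,\ep$, and
\be
\cP_\zeta\simeq2.1\times10^{-9}~,\quad n_s\simeq0.973~,\quad r\simeq0.026~.
\ee
With $m_{\rm max}\simeq46H$, Eq.~(\ref{Pnbound}) gives $\cP_n\lesssim0.02$. The bound drops to $2\times10^{-3}$ for $\ell=10^{-5}$.

The values of $\alpha$ and $\lambda$ meet the low-energy bounds quoted above. In flat space, (\ref{L2}) gives the khronon dispersion
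\be
\omega_\chi^2\simeq\ell p^2\Big[\frac{4}{\alpha+p^2/M^2}-2+\frac{16p^2}{M^2}\Big]~.
\ee
This is positive for all $p$. The phase velocity exceeds one up to $p\simeq10^{11}$~GeV, which forbids Cherenkov emission of khronons below that momentum. Finally, the two-derivative theory would become strongly coupled at $\sqrt\alpha\,[\alpha/(\lambda-1)]^{1/4}M_P\simeq2\times10^{-5}M_P$ \cite{GSS}, and $M$ lies below this scale, as it must.

{\it Discussions and Conclusion.} We have solved the coupled inflaton and khronon perturbations of healthy HL gravity for $\lambda\to1$, without assuming that the khronon is heavy or weakly mixed. The solution shows when the single-field spectrum applies and what replaces it otherwise. For the Higgs field, the $z=3$ regime is too close to scale invariance in both limits that we examined, and the hierarchy of \cite{ASU} makes the lapse nonlinear. Freeze-out at $z=2$ with $f_4$ of order one avoids both problems. At weak mixing the tilt depends on the couplings only through $\cN$, and the model predicts
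\be
n_t=\frac{n_s-1}{3}~,\qquad \frac{dn_s}{d\ln k}=-\frac23(1-n_s)^2~.
\ee

The Higgs model rests on three assumptions. First, $H$ exceeds $M_P$, as it does in \cite{QM}. The vacuum fluctuations at freeze-out are governed by $p^3/(\omega M_P^2)\sim10^{-9}$ rather than by $H^2/M_P^2$, but (\ref{action}) must be taken as fundamental, with no higher time derivatives. Second, the potential must remain quartic, with $\lambda_H>0$, at inflationary field values. Standard model running makes this sign sensitive to the top mass \cite{Buttazzo}. Third, $M$ cannot be a universal scale of Lorentz violation, since astrophysical data would then require $M>2\times10^{16}$~GeV \cite{GSS}. As in other HL models, the light fields must be protected by a separate mechanism or by tuning.

Our calculation is linear and keeps only the radial Higgs mode. We have not computed loop corrections or non-Gaussianity, and we have not treated a light khronon with $\mu_+^2\leq0$.

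{\it Appendix A: Quadratic Action.} Let $E$ and $\Sigma_{ij}$ be the trace and traceless parts of $NK_{ij}$, so that $E=3(H+\dot\psi)-\nabla_iN^i$. The gravitational kinetic term is
\be
\frac{\sqrt h}{N}\Big(\frac{M_P^2}{2}\Sigma_{ij}\Sigma^{ij}-\frac{M_c^2}{3}E^2\Big)~.
\ee
The terms of (\ref{action}) with no shift and no gradients are
\be
a^3e^{3\psi}\Big[\frac{(\dot\phi+\delta\dot\phi)^2-6M_c^2(H+\dot\psi)^2}{2N}-NV\Big]~.
\ee
They are invariant under a separate time reparametrization at each point. Their quadratic part can therefore be evaluated at $\delta\phi=0$, with $\psi\to\zeta$ and $n\to v$. By the background equations it equals
\be\label{homog}
a^3\big[-3M_c^2(\dot\zeta-Hv)^2+\tfrac12\dot\phi^2v^2\big]~.
\ee

For a longitudinal shift with $b=\partial_iN^i$, the term $\Sigma_{ij}\Sigma^{ij}$ integrates to $\frac23b^2$. The terms containing the shift are then
\be
a^3\Big\{b\big[2M_c^2(\dot\psi-Hn)+\dot\phi^2\theta\big]-2\ell M_P^2b^2\Big\}~.
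\ee
Since $\dot\phi^2=-2M_c^2\dot H$, the square bracket equals $2M_c^2(\dot\zeta-Hv)$. Eliminating $b$ gives $a^3M_c^2(3+1/2\ell)(\dot\zeta-Hv)^2$. Adding (\ref{homog}) leaves the kinetic terms of (\ref{L2}).

The coefficients (\ref{ABC}) follow from the lowest-order expressions $R=4p^2\psi$, $R_{ij}R^{ij}=6p^4\psi^2$ and $\nabla_ia^i=-p^2n$, together with $N\sqrt hR\to a^3p^2(4n\psi+2\psi^2)$ at second order.

{\it Appendix B: The Polynomials $D_\pm$.} From $\zeta=y+\psi$ and $J=\fa(\psi'-\ep y)+\fb\psi$ we have
\bea
D_-&=&U+\ep W~,\nonumber\\
D_+&=&\Big(1-\frac{\ep\fa}{2}\Big)U+\frac\ep2(\fa s+\fb)W~.
\eea
In both polynomials the coefficient of $s^2$ is 1 and that of $s$ is $\ep-g=-\gamma$. The constant terms are $m_-^2$ and $m_+^2$ respectively, which proves (\ref{Dpm}).

Let $\fe=1/\fa-\ep/2$ and $\beta=\fb/\fa+\gamma/2$. Then $\mu_+^2=\fe\fd-\beta^2$, so $\mu_+^2>0$ forces $\fe>0$. It follows that
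\bea
\Delta\equiv m_-^2-m_+^2&=&\frac\ep2(\fd+4\fe-4\beta)\nonumber\\
&=&\frac{\ep}{2\fe}\big[\mu_+^2+(\beta-2\fe)^2\big]>0~.\quad
\eea
Since $D_--D_+=\Delta\neq0$, the pair $D_\pm$ has no common root, and so neither does the pair $U,W$. Every solution $(y,\psi)$ thus comes from a unique $f$, and $f$ is determined by $\zeta$.

{\it Appendix C: Mode Functions.} We normalize each mode by $\zeta\pi_\zeta^*+\psi\pi_\psi^*-{\rm c.c.}=i$, and define the constant
\be
{\cal C}^2=(8\ep\sigma M_c^2a^3Hu^\nu)^{-1}~.
\ee
An integral $\int dt\,\tilde\zeta(t)u^{-t}$ solves (\ref{hyper}) if
\be
\frac{\tilde\zeta(t+1)}{\tilde\zeta(t)}=-t(t+\nu)\frac{(t+\eta)^2+\kappa_-^2}{(t+\eta)^2+\kappa_+^2}~.
\ee
This holds when $\tilde\zeta$ is the product of
\be
Z(t)=\Gamma(t)\Gamma(t+\nu)\prod_\pm\frac{\Gamma(t+\eta\pm i\kappa_-)}{\Gamma(t+\eta\pm i\kappa_+)}
\ee
and a function that changes sign under $t\to t+1$. The late-time value $\zeta_\infty$ is the residue at $t=0$. We write $\varrho$ for the fourth power of the ratio of Gamma functions in (\ref{F}).

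For the Higgs mode we take
\be
\zeta_H=\frac{{\cal C}}{\sqrt\pi}\int\frac{dt}{2\pi i}\,Z(t)\,\tau^{-t}~,\qquad \tau=e^{-i\pi}u~,
\ee
on a loop enclosing all the poles. The integral is a Meijer function $G^{4,0}_{2,4}(\tau)$. For large $|\tau|$ with $|\arg\tau|\leq\pi$, it equals \cite{Luke}
\be
\sqrt\pi\,\tau^{\nu/2-1/4}e^{-2\sqrt\tau}\big[1+{\cal O}(\tau^{-1/2})\big]~.
\ee
Thus $\zeta_H$ is the pure fast mode of positive frequency, with $|\zeta_H|^2\to{\cal C}^2u^{\nu-1/2}=(4\ep M_c^2a^3Hx)^{-1}$. This is the normalization required by (\ref{momenta}), because $\psi\pi_\psi^*$ is subleading for the fast mode. The residue at $t=0$ gives
\be\label{higgsmode}
|\zeta_{H,\infty}|^2={\cal C}^2\,\Gamma(\nu)^2\varrho/\pi~.
\ee

For the khronon, let $t_0=1-\eta-i\kappa_+$ and consider
\be\label{I}
I(u)=\int\frac{dt}{2\pi i}\,\frac{\pi Z(t)}{\sin\pi(t_0-t)}\,u^{-t}~.
\ee
The contour runs upward, with only the poles $t_0,t_0+1,\dots$ on its right. The integrand decays as $e^{-2\pi|{\rm Im}\,t|}$ times a power, so the contour can be moved to the right. This gives $I=Z(t_0)u^{-t_0}[1+{\cal O}(1/u)]$, with no fast component. A slow solution $\zeta\simeq u^{-t_0}$ therefore ends at the value $T=I(0)/Z(t_0)$, that is,
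\be\label{T}
T=\frac{\Gamma(\nu)\,|\Gamma(\eta+i\kappa_-)|^2\,\Gamma(1-2i\kappa_+)}{\Gamma(\eta-i\kappa_+)^2\prod_\pm\Gamma(1-i\kappa_+\pm i\kappa_-)}~.
\ee
Using $|\Gamma(1+i\kappa)|^2=\pi\kappa/\sinh\pi\kappa$,
\be\label{T2}
|T|^2=\frac{\Gamma(\nu)^2\varrho\,\kappa_+}{\pi(\kappa_-^2-\kappa_+^2)}\,\frac{\cosh2\pi\kappa_--\cosh2\pi\kappa_+}{\sinh2\pi\kappa_+}~.
\ee

We next normalize this solution. In the overlap region $f\propto a^{s_0}$, where $s_0=\gamma/2-i\mu_+$ is a root of $D_+$. Hence
\be\label{slow}
\zeta=\Delta f~,\quad \psi=\ep W(s_0)f~,\quad J=-2U(s_0)f~.
\ee
Here $\psi\pi_\psi^*$ dominates the norm. Since $U(s_0)=\Delta-\ep W(s_0)$ and ${\rm Im}\,W(s_0)=-\mu_+$, the normalization condition is $4\ep\mu_+\Delta M_c^2a^3Hx^2|f|^2=1$. The normalized solution, which we call $\zeta_S$, therefore has
\be\label{slownorm}
|\zeta_S|^2\simeq{\cal C}^2\,\frac{\kappa_-^2-\kappa_+^2}{\kappa_+}\,|u^{-t_0}|^2~.
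\ee

It remains to match to the vacuum (\ref{hankel}). At small argument the Hankel function is proportional to $e^{\pi\kappa_+}j-e^{-\pi\kappa_+}j^*$, where $j=(q^2u)^{i\kappa_+}/\Gamma(1+2i\kappa_+)$. We choose the phase of $\zeta_S$ so that its $J$ is a real multiple of $u^{\eta-1}j$. The normalized vacuum mode is then
\be
\zeta_K=\frac{e^{\pi\kappa_+}\zeta_S-e^{-\pi\kappa_+}\zeta_S^*}{\sqrt{2\sinh2\pi\kappa_+}}~,
\ee
and its late-time value satisfies
\be\label{khrononmode}
|\zeta_{K,\infty}|^2=|\zeta_{S,\infty}|^2\,\frac{\cosh2\pi\kappa_+-\cos\Theta}{\sinh2\pi\kappa_+}~.
\ee
Here $\Theta=2\arg\zeta_{S,\infty}$. By (\ref{T}) and (\ref{slow}),
\be\label{Theta}
\Theta=2\arg\frac{q^{2i\kappa_+}\Gamma(\eta+i\kappa_+)^2\prod_\pm\Gamma(1+i\kappa_+\pm i\kappa_-)}{\Gamma(1+2i\kappa_+)^2\,U(s_0)}~.
\ee
Inserting (\ref{higgsmode}), (\ref{T2}), (\ref{slownorm}) and (\ref{khrononmode}) into
\be
\cP_\zeta=\frac{k^3}{2\pi^2}\big(|\zeta_{H,\infty}|^2+|\zeta_{K,\infty}|^2\big)
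\ee
gives (\ref{P0}) and (\ref{F}).

\end{document}
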